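\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lie}{\mathcal{L}}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\arctanh}{arctanh}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Limiting Carleman weights of an arbitrary manifold]{The Limiting Carleman Weights of an Arbitrary Riemannian Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the structure of the set of limiting Carleman weights on every connected smooth Riemannian manifold of dimension $n\geq 3$. The weights fall into finitely many mutually orthogonal families, and within each family they are given by three explicit formulas. Near any point, either the metric is conformally flat, or it is conformal to a multiply warped product whose fibres have constant curvature and carry all the weights. We also find exactly which lists of fibres occur. This extends to all dimensions, with no assumption of orthogonality, results of Angulo, Faraco, Guijarro and Salo, and it answers their question on nonorthogonal weights in dimension four.
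\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Limiting Carleman weights (LCWs) were introduced in \cite{KSU} in order to build complex geometrical optics solutions for the inverse problem of Calder\'on. They were carried over to Riemannian manifolds in \cite{DKSaU}, where it was shown that an LCW exists locally precisely when the metric is conformal to a product $dt^2+g_0$. A solution of the smooth anisotropic Calder\'on problem has recently been announced \cite{OAI}. The present article is independent of it and deals with a geometric question: what is the set of all LCWs of a given manifold, and what does this set tell us about the metric?

For domains of $\R^n$ the answer was found in \cite{DKSaU}. Generic metrics have no LCWs \cite{LS}, and restrictions coming from the Weyl and Cotton tensors were studied in \cite{AFGR,AFG}. The most complete results known to us are those of Angulo, Faraco, Guijarro and Salo \cite{AFGS}. They reduced the Euclidean weights to three models, settled dimension three, and gave a normal form for metrics with several LCWs whose gradients are \emph{orthogonal}. For weights that are not orthogonal they left the problem open already in dimension four \cite[Section 7.1]{AFGS}.

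We treat all dimensions and arbitrary collections of weights. Throughout, $(M,g)$ is a connected smooth Riemannian manifold without boundary and
\[
n=\dim M\geq 3.
\]
We do not assume completeness, simple connectivity or analyticity, and the Weyl and Cotton tensors are allowed to have zeros. Conformally flat always means locally conformally flat.

\subsection{The set of all LCWs}
All LCWs will turn out to come from the following construction.

\begin{defn}\label{def:weight}
Let $V\subset C^\infty(M)$ be a finite dimensional space with a symmetric bilinear form $q$. Take $a,b\in V$ such that
\[
q(b,b)=1,\quad q(a,b)=0,\quad q(a,a)=\delta\in\{0,-1,1\},\quad a^2+\delta b^2>0\ \text{ on }M,
\]
and set
\[
\psi=\frac ba\quad(\delta=0),\qquad \psi=\arctanh\frac ba\quad(\delta=-1),\qquad \psi=\arg(a+ib)\quad(\delta=1).
\]
In the last case we require that the argument has a smooth branch on $M$. The functions $\alpha\psi+\beta$, with $\alpha\neq0$ and $\beta$ real constants, are the \emph{weights of $(V,q)$}.
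\end{defn}

For two functions $a,b$ we write $K_{a,b}=a\nabla b-b\nabla a$.

\begin{thm}\label{thm:global}
There exist $r\geq0$ and spaces $V_1,\dots,V_r\subset C^\infty(M)$ of dimensions $k_i+1\geq2$, with symmetric bilinear forms $q_i$, having the following properties.
\begin{enumerate}
\item[i)] A function on $M$ is an LCW if and only if it is a weight of one of the $(V_i,q_i)$.
\item[ii)] The space $\fs_i=\spann\{K_{a,b}:a,b\in V_i\}$ is an ideal in the Lie algebra of conformal Killing fields of $M$. It is isomorphic to the isometry algebra of $\mathbb S^{k_i}$, $\R^{k_i}$ or $\mathbb H^{k_i}$.
\item[iii)] For $i\neq j$, the fields of $\fs_i$ commute with those of $\fs_j$ and are orthogonal to them at every point. In particular, weights from different families have orthogonal gradients.
\item[iv)] If $M$ is not conformally flat, then $\sum_i k_i\leq n$, $k_i\leq n-2$ and $r\leq n-1$.
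\end{enumerate}
\end{thm}

In a domain of $\R^n$ there is one family, with $V=\spann\{1,x_1,\dots,x_n,|x|^2\}$ and $q(a,a)=|\nabla a|^2-\frac2n a\Delta a$. The pairs
\[
(a,b)=(1,x_1),\qquad \Big(\frac{|x|^2+1}2,\frac{|x|^2-1}2\Big),\qquad (x_2,x_1)
\]
give $x_1$, $\log|x|$ and $\arctan(x_1/x_2)$, the three models of \cite[Theorem 1.2]{AFGS}. Thus the Euclidean trichotomy persists on every manifold.

\subsection{Metrics with several LCWs}
We call $p\in M$ a \emph{nonflat point} if no neighbourhood of $p$ is conformally flat. Near all other points the LCWs are the Euclidean ones.

For $\eps\in\{0,1,-1\}$ and $x$ near $0\in\R^k$, the metric of constant curvature $\eps$ is given in projective coordinates by
\[
g_\eps(x)=\frac{|dx|^2}{1+\eps|x|^2}-\frac{\eps\,(x\cdot dx)^2}{(1+\eps|x|^2)^2}.
\]
When $k=1$ we always take $\eps=0$. The \emph{standard weights} of $g_\eps$ are the weights, on a neighbourhood of $0$, of the space of affine functions $a=\alpha_0+\alpha\cdot x$ with $q(a,a)=\eps\alpha_0^2+|\alpha|^2$.

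\begin{thm}\label{thm:local}
Let $p$ be a nonflat point. There are coordinates $(y,x^1,\dots,x^r)$ centred at $p$, with $r\geq 0$, $x^i\in\R^{k_i}$ and $y\in\R^{n-\sum k_i}$, such that
\begin{enumerate}
\item[i)] $g$ is conformal near $p$ to
\begin{equation}\label{eq:normal}
g_B(y)+\sum_{i=1}^r f_i(y)^2\,g_{\eps_i}(x^i),
\end{equation}
where $g_B$ is a metric in the $y$ variables and $f_i>0$;
\item[ii)] every germ of LCW at $p$ depends on only one of the $x^i$, and is a standard weight of $g_{\eps_i}(x^i)$.
\end{enumerate}
Conversely, the standard weights of the fibres are LCWs for every metric of the form \eqref{eq:normal}. The unordered list $(k_1,\eps_1),\dots,(k_r,\eps_r)$ is uniquely determined by {\rm i)} and {\rm ii)}.
\end{thm}

We call this list the \emph{type} of $g$ at $p$. When all $k_i$ equal $1$, \eqref{eq:normal} is the normal form of \cite[Theorem 1.3]{AFGS}. Here, however, nothing is assumed about the angles between the weights, and the list of weights is complete. The next result shows that no further restrictions remain to be found on the type.

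\begin{thm}\label{thm:types}
A list $(k_1,\eps_1),\dots,(k_r,\eps_r)$ is the type of some $n$-manifold at a nonflat point if and only if $k_i\leq n-2$ for all $i$, $\sum k_i\leq n$, and, in case $\sum k_i=n$, at most one $\eps_i$ is zero.
\end{thm}

Two LCWs $\varphi$ and $\alpha\varphi+\beta$ will be called \emph{equivalent}.

\begin{cor}\label{cor:count}
At a nonflat point, the equivalence classes of germs of LCWs are parametrized by a disjoint union of nonempty open subsets of the Grassmannians $\mathrm{Gr}_2(\R^{k_i+1})$. They depend on at most $2n-6$ parameters, compared with $2n$ in Euclidean space. If there are finitely many classes, then there are at most $n-1$, and they are mutually orthogonal. Both bounds are attained for every $n\geq3$.
\end{cor}

\begin{cor}\label{cor:n}
There are $n$ LCWs near a point $p$ with linearly independent gradients at $p$ if and only if $g$ is conformal near $p$ to a Riemannian product of spaces of constant curvature.
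\end{cor}

For $n=3$ these products are conformally flat, and we recover \cite[Theorem 1.5 iii)]{AFGS}. For $n\geq4$ they need not be, as $\mathbb S^2\times\mathbb S^{n-2}$ shows. The question of \cite[Section 7.1]{AFGS} has the following answer.

\begin{cor}\label{cor:four}
Let $p$ be a nonflat point of a $4$-manifold. There are two germs of LCWs at $p$ that are neither equivalent nor orthogonal if and only if $g$ is conformal near $p$ to a product of two surfaces, one of which has constant curvature. Some of these metrics have no orthogonal pair of LCWs near $p$.
\end{cor}

The table lists all types in dimensions three and four by their fibres. Each $N$ or $N'$ stands for one of $\mathbb S^2$, $\R^2$, $\mathbb H^2$.

\begin{center}
\begin{tabular}{c|l|l}
$n$ & Fibres & LCWs up to equivalence\\ \hline
$3$ & $m$ lines, $0\leq m\leq2$ & $m$\\
$4$ & $m$ lines, $0\leq m\leq3$ & $m$\\
$4$ & $N$ & one $2$-parameter family\\
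$4$ & $N$ and a line & one $2$-parameter family and one more weight\\
$4$ & $N$ and $N'$, not both flat & two $2$-parameter families
\end{tabular}
\end{center}

\subsection{Method and related work}
The classification does not use the algebra of the Weyl tensor. An LCW $t$ defines a reflection $t\mapsto-t$. This need not be a map of $M$, but it always acts on the conformal Killing fields of $M$. The fields that it reverses generate an ideal, and this ideal gives the family of $t$.

Several ingredients come from earlier work. He, Petersen and Wylie \cite{HPW} studied spaces $W$ of solutions of an equation $\nabla^2w=wQ$. They used the Killing fields $v\nabla w-w\nabla v$ and the Lie algebra $\Lambda^2W$ to obtain, on complete simply connected manifolds, a warped product with a space form as fibre. Lemma \ref{lem:split} is a local conformal version of their argument. The system \eqref{eq:system} and its conserved form are those of the conformal tractor connection \cite{BEG}, with another tensor in place of the Schouten tensor. Functions whose Hessian is a multiple of the metric, and their link with conformal fields on products, are classical \cite{Ob,Ta,TM}; the proof of Lemma \ref{lem:regular}(a) is the argument of Obata and Tashiro. Finally, two related uniqueness problems have been studied under global hypotheses: static decompositions of a fixed metric by Guti\'errez and Olea \cite{GO}, and pairs of conformally related reducible metrics on compact manifolds by Moroianu \cite{Mo}.

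Section \ref{sec:ck} collects identities for conformal Killing fields. Section \ref{sec:refl} attaches a pair $(V,q)$ to each LCW, and Section \ref{sec:one} studies its geometry. Section \ref{sec:two} compares two LCWs. Theorems \ref{thm:global} and \ref{thm:local} are proved in Section \ref{sec:class}, and Theorem \ref{thm:types} and the corollaries in Section \ref{sec:ex}.

\section{Conformal Killing fields and pairs of functions}\label{sec:ck}

Let $\fc=\fc(M)$ be the Lie algebra of conformal Killing fields, that is, of fields $Y$ with $\Lie_Yg=2\lambda_Yg$ for some function $\lambda_Y$. Since $n\geq3$, one has $\dim\fc\leq(n+1)(n+2)/2$, and an element of $\fc$ that vanishes on a nonempty open set is zero \cite{Ko}. The only fact we need about LCWs is the following one, which the reader may take as their definition.

\begin{lem}[{\cite[Lemma 2.9]{DKSaU}, \cite[Lemma 2.1]{AFGS}}]\label{lem:lcw}
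A smooth real function $\varphi$ without critical points is an LCW if and only if $X_\varphi=|\nabla\varphi|^{-2}\nabla\varphi$ belongs to $\fc$.
\end{lem}

Both conditions are local, so the topology of $M$ plays no role. The field $X_\varphi$ depends only on the conformal class, and $d\varphi=|X_\varphi|^{-2}X_\varphi^\flat$. Hence, for any metric in the class,
\begin{equation}\label{eq:twist}
X_\varphi^\flat\wedge dX_\varphi^\flat=0 .
\end{equation}

For $Y\in\fc$ and a function $a$, put $Y\cdot a=Y(a)-\lambda_Ya$. From $[Y,\nabla a]=\nabla(Y(a))-2\lambda_Y\nabla a$ we obtain
\begin{equation}\label{eq:bracket}
[Y,K_{a,b}]=K_{Y\cdot a,\,b}+K_{a,\,Y\cdot b}.
\end{equation}
We also have
\begin{equation}\label{eq:LK}
\Lie_{K_{a,b}}g=2(a\nabla^2b-b\nabla^2a).
\end{equation}
If $g$ is replaced by $\mu^2g$ and all functions are multiplied by $\mu>0$, then $K_{a,b}$ is unchanged and $Y\cdot a$ is multiplied by $\mu$. Weights are unchanged too. We use this rule to move pairs $(V,q)$ between conformal metrics.

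\begin{lem}\label{lem:algebra}
Let $(V,q)$ be as in Definition \ref{def:weight}. Suppose that for all $a,b,e\in V$
\begin{equation}\label{eq:action}
K_{a,b}\in\fc,\qquad K_{a,b}\cdot e=q(b,e)\,a-q(a,e)\,b .
\end{equation}
Then $\fs=\spann\{K_{a,b}:a,b\in V\}$ is a Lie algebra, and
\begin{equation}\label{eq:gram}
g(K_{a,b},K_{a,e})=a^2q(b,e)-ab\,q(a,e)-ae\,q(a,b)+be\,q(a,a).
\end{equation}
If $q(b,b)=1$, then
\begin{equation}\label{eq:generate}
[K_{a,b},K_{e,b}]=K_{e,a}\qquad\text{for }a,e\in b^\perp,
\end{equation}
so the fields $K_{e,b}$, $e\in V$, generate $\fs$. Every weight $\psi$ of $(V,q)$ is an LCW with $X_\psi\in\fs$.
\end{lem}

\begin{proof}
The statements on brackets follow from \eqref{eq:bracket} and \eqref{eq:action}. For \eqref{eq:gram}, use $g(Y,K_{a,e})=a\,(Y\cdot e)-e\,(Y\cdot a)$ with $Y=K_{a,b}$. In all three cases of Definition \ref{def:weight}, \eqref{eq:gram} gives
\begin{equation}\label{eq:dpsi}
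d\psi=\frac{a\,db-b\,da}{a^2+\delta b^2}=\frac{K_{a,b}^\flat}{|K_{a,b}|^2}.
\end{equation}
Thus $X_\psi=K_{a,b}$, and Lemma \ref{lem:lcw} applies.
\end{proof}

\begin{example}\label{ex:model}
Consider $g_\eps$ and the functions $(1+\eps|x|^2)^{-1/2}(\alpha_0+\alpha\cdot x)$, with the form $q=\eps\alpha_0^2+|\alpha|^2$. These are the affine functions on $\R^k$, or the restrictions of linear functions to the sphere or the hyperboloid. They satisfy $\nabla^2a=-\eps a\,g_\eps$ and $g_\eps(\nabla a,\nabla b)+\eps ab=q(a,b)$. So the $K_{a,b}$ are Killing fields and \eqref{eq:action} holds.

For the metric \eqref{eq:normal}, take these functions of $x^i$ and multiply them by $f_i(y)$. The resulting fields $K_{a,b}$ are the same Killing fields of the $i$th fibre. They preserve \eqref{eq:normal} and $f_i$, so \eqref{eq:action} still holds. By Lemma \ref{lem:algebra} the standard weights are LCWs, which is the converse statement in Theorem \ref{thm:local}. Their fields $X_\psi$ span the Killing algebra of the fibre, because every $K_{a,b}$ that is nonzero at $x^i=0$ is one of them.
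\end{example}

\section{The reflection defined by an LCW}\label{sec:refl}

In this section and the next we fix an LCW $t$ on $M$ and replace $g$ by $|dt|^2g$. Then $X=X_t=\nabla t$ is a unit field and $\nabla^2t=\lambda_Xg$. Since $\nabla^2t(X,X)=0$, the field $X$ is parallel. Put $h=g-dt^2$. Each point has a neighbourhood $I\times H$, with $I$ an interval and $H$ connected, on which $t$ is the first coordinate and $g=dt^2+h$ is a product metric. We call it a \emph{box}. The interval $I$ need not contain $0$. Let $A=[X,\,\cdot\,]\colon\fc\to\fc$.

\begin{lem}\label{lem:sigma}
The restriction of $Y\in\fc$ to a box extends uniquely to a conformal Killing field $\bar Y$ of $\R\times H$ that is real analytic in $t$. There is an involutive automorphism $\sigma_t$ of $\fc$ such that, for every box, $\overline{\sigma_tY}$ is the pullback of $\bar Y$ by $(t,\xi)\mapsto(-t,\xi)$. For $s\in\R$, the involutions $\sigma_{t-s}$ and $\sigma_t$ are conjugate by $\exp(sA)$.
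\end{lem}

\begin{proof}
In a box, $A$ differentiates the components of a field with respect to $t$. As $\fc$ has finite dimension,
\[
Y(t,\xi)=\big(\exp((t-t_0)A)Y\big)(t_0,\xi),\qquad t,t_0\in I .
\]
The right side makes sense for all $t\in\R$ and defines $\bar Y$. On $(I+s)\times H$ it is a translate of $\exp(sA)Y$, so it is conformal Killing. The pullback of $\bar Y$ by the reflection has, at a point $z$ of the box, the value
\begin{equation}\label{eq:sigma}
(\sigma_tY)(z)=R\big(\exp(-2t(z)A)Y\big)(z),\qquad Rv=v-2g(v,X)X .
\end{equation}
This expression does not involve the box, so it defines an element of $\fc$. By analyticity in $t$, the extension commutes with brackets, and therefore $\sigma_t$ is an involutive automorphism. The last claim holds because the reflections of $\R$ in $0$ and in $s$ are conjugate by a translation.
\end{proof}

Define
\[
\fm_t=\{Y\in\fc:\sigma_tY=-Y\},\qquad \fs_t=\fm_t+[\fm_t,\fm_t].
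\]
As for any involution of a Lie algebra, $\fs_t$ is an ideal of $\fc$. It contains $X$. Since $\exp(sA)$ preserves ideals, $\fs_t$ does not change when a constant is added to $t$.

In a box write $\bar Y=fX+Z$ with $Z$ tangent to $H$. The conformal Killing equation is equivalent to the first two of the equations
\begin{equation}\label{eq:ck}
\partial_tZ=-\nabla_Hf,\qquad \Lie_Zh=2(\partial_tf)\,h,\qquad \nabla_H^2f=-(\partial_t^2f)\,h,
\end{equation}
where the operators are taken on the slices $\{t\}\times H$. The third equation is obtained by differentiating the second in $t$.

\begin{lem}\label{lem:unique}
If $\bar Y$ vanishes on a nonempty open subset of a slice $\{t_0\}\times H$, with $t_0\in\R$, then $Y=0$.
\end{lem}

\begin{proof}
On that subset $f=0$ and $Z=0$, and so $\partial_tf=0$ by \eqref{eq:ck}. The third equation and its $t$-derivatives show that all $\partial_t^jf$ vanish there. By analyticity $f=0$ on the corresponding lines $\R\times\{\xi\}$. The first equation gives $Z=0$ on the same lines. Thus $Y$ vanishes on an open subset of $M$.
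\end{proof}

For $Y\in\fm_t$ define a smooth function on $M$ by
\[
u_Y(z)=g\big(X,(\exp(-t(z)A)Y)(z)\big).
\]
In a box, $u_Y(t,\xi)=f(0,\xi)$ and $Z(0,\xi)=0$. By Lemma \ref{lem:unique}, if $u_Y$ vanishes on a nonempty open set then $Y=0$. So $Y\mapsto u_Y$ is an isomorphism from $\fm_t$ onto a space of functions $E$, which contains $u_X=1$. The operator $A^2$ preserves $\fm_t$ and induces an operator $L$ on $E$. We have $L1=0$, and by \eqref{eq:ck}
\begin{equation}\label{eq:hessu}
X(u)=0,\qquad \nabla^2u=-(Lu)\,h\qquad(u\in E).
\end{equation}

\begin{lem}\label{lem:kappa}
There are $\kappa\in\R$ and a linear form $c\colon E\to\R$ such that $Lu=\kappa u+c(u)$ for all $u\in E$.
\end{lem}

\begin{proof}
If $E=\R$, we choose $\kappa=0$ and $c=0$. Otherwise let $u\in E$ be nonconstant and put $v=Lu$. By \eqref{eq:hessu}, $d|\nabla u|^2=-2v\,du$, and so $dv\wedge du=0$. On a connected open set where $du\neq0$, write $dv=\mu\,du$. Taking a covariant derivative gives
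\[
d\mu\otimes du=(\mu v-Lv)\,h .
\]
The left side has rank at most one, while $h$ has rank $n-1\geq2$. Hence $\mu$ is constant. The element $v-\mu u$ of $E$ is then constant on an open set, and therefore on $M$. Thus every nonzero vector of $E/\R$ is an eigenvector of $L$, and $L$ acts on $E/\R$ as a scalar $\kappa$.
\end{proof}

Let $S(t)$ solve $S''=\kappa S$ with $S(0)=0$ and $S'(0)=1$. Put $C=S'$ and $T(t)=\int_0^tS$. Then
\[
C=1+\kappa T,\qquad C^2-\kappa S^2=1,\qquad S^2-TC=T .
\]
For $u\in E$ let $a_u=u-c(u)T$. Since $c(1)=-\kappa$, the choice $u=1$ gives $a_u=C$. We define
\[
V=\R S+\{a_u:u\in E\},\qquad P=\tfrac\kappa2\,(h-dt^2).
\]
Using $\nabla^2S=\kappa S\,dt^2$ and $\nabla^2a_u=-(\kappa u+c(u))h-c(u)C\,dt^2$, one checks that every $a\in V$ solves
\begin{equation}\label{eq:system}
\nabla^2a+aP+\rho_a\,g=0,\qquad d\rho_a=P(\nabla a,\cdot),
\end{equation}
where $\rho_a$ depends linearly on $a$ and
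\[
\rho_S=-\tfrac\kappa2S,\qquad \rho_{a_u}=c(u)+\tfrac\kappa2\big(u+c(u)T\big).
\]
It follows from \eqref{eq:system} that the function
\begin{equation}\label{eq:q}
q(a,b)=g(\nabla a,\nabla b)+a\rho_b+b\rho_a
\end{equation}
has zero differential. So $q$ is a symmetric bilinear form on $V$. Substituting, we find $q(S,S)=1$ and $q(S,a_u)=0$. Write $\dim V=k+1$.

\begin{prop}\label{prop:V}
The elements of $V$ have no common zero, and $1\leq k\leq n+1$. The form $q$ is positive definite, Lorentzian, or positive semidefinite with a one dimensional kernel; for $k=1$ the last case holds. The pair $(V,q)$ satisfies \eqref{eq:action}, and $a\wedge b\mapsto K_{a,b}$ is an isomorphism from $\Lambda^2V$ onto $\fs_t$. Moreover $X=K_{C,S}$.
\end{prop}

\begin{proof}
The functions $C$ and $S$ are independent and have no common zero. Along any curve, \eqref{eq:system} is a homogeneous linear ODE for $(a,\nabla a,\rho_a)$. So the value of this triple at one point determines $a$. By \eqref{eq:q}, this embeds $(V,q)$ isometrically in a Lorentzian space of dimension $n+2$, which gives the bound on $k$ and the possible signatures.

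By \eqref{eq:LK} and \eqref{eq:system}, $K_{a,b}\in\fc$ with $\lambda=b\rho_a-a\rho_b$. Then
\[
K_{a,b}\cdot e=a\big(g(\nabla b,\nabla e)+e\rho_b\big)-b\big(g(\nabla a,\nabla e)+e\rho_a\big)=q(b,e)a-q(a,e)b,
\]
which is \eqref{eq:action}. A bivector that acts trivially on $V$ by this formula lies in $\Lambda^2(\ker q)=0$. So the map $\Lambda^2V\to\fc$ is injective.

Next,
\[
K_{a_u,S}=\big(uC+c(u)T\big)X-S\,\nabla u .
\]
Since $C$ and $T$ are even and $S$ is odd, this is the element $Y\in\fm_t$ with $u_Y=u$. Hence $\fm_t=\{K_{a,S}:a\in V\}$, $X=K_{C,S}$ and $k=\dim E$. By \eqref{eq:generate}, the image of $\Lambda^2V$ is $\fs_t$. Finally, if $k=1$, then $\kappa=0$ by our choice, $V=\spann\{1,t\}$, and $1\in\ker q$.
\end{proof}

\section{The geometry of one family}\label{sec:one}

We keep the notation of Section \ref{sec:refl} and write $\fs=\fs_t$. For $z\in M$ put
\[
V_z=\{b\in V:b(z)=0\},\qquad D(z)=\{K(z):K\in\fs\}=\{\nabla b(z):b\in V_z\}.
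\]
The space $V_z$ has dimension $k$, and $q(b,b)=|\nabla b(z)|^2$ for $b\in V_z$. We say that $z$ is \emph{regular} if $\dim D(z)=k$, or equivalently if $q$ is positive definite on $V_z$. When $q$ is nondegenerate, we define $e_z\in V$ by $q(e_z,b)=b(z)$ for all $b\in V$.

\begin{lem}\label{lem:regular}
\begin{enumerate}
\item[(a)] Every nonflat point is regular.
\item[(b)] If $z$ is not regular, then $q$ is Lorentzian, $e_z$ is null, and $\R e_z$ is the kernel of the map $b\mapsto db(z)$ on $V_z$.
\item[(c)] If $k\leq n$, regular points are dense. If $k=n+1$, no point is regular, and $z\mapsto\R e_z$ is a local diffeomorphism into the quadric of null lines of $V$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $z$ is not regular, and take $a\in V\setminus\{0\}$ with $a(z)=0$ and $da(z)=0$.

(a) Write $a=\alpha S+a_u$. Then $du(z)=0$. The function $u$ is not constant, because a nonzero combination of $C$ and $S$ has no double zero. Replace $u$ by $u-u(z)\in E$. In a box around $z$, let $s$ be the distance in $H$ from the projection of $z$. Along unit speed geodesics from that point, \eqref{eq:hessu} reads $u''+\kappa u+c(u)=0$. Thus, near $z$,
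\[
u=-c(u)\tau(s),\qquad\text{where}\quad\tau''+\kappa\tau=1,\quad\tau(0)=\tau'(0)=0 .
\]
Here $c(u)\neq0$, since $u$ cannot vanish on an open set. Now \eqref{eq:hessu} gives $\tau'\,\nabla^2_Hs=\tau''(h-ds^2)$. In polar coordinates $h=ds^2+h_s$ this says $\partial_sh_s=2(\tau''/\tau')h_s$, whence $h=ds^2+\tau'(s)^2g_{\mathbb S^{n-2}}$. So $h$ has constant curvature $\kappa$ near $z$. The product of a line and a space of constant curvature is conformally flat, and (a) follows.

(b) Since $a\neq0$ we have $\rho_a(z)\neq0$, and \eqref{eq:q} gives $q(a,b)=\rho_a(z)b(z)$ for all $b\in V$. Thus $a$ is a null vector outside $\ker q$. So $q$ is Lorentzian, and $a=\rho_a(z)e_z$.

(c) Suppose that an open set consists of points that are not regular. For $z$ in this set, the function $e_z$ and its gradient vanish at $z$, and $\rho_{e_z}(z)=1$. By \eqref{eq:system}, $\nabla^2e_z=-g$ at $z$. Let $b\in V$ be the derivative of the map $z\mapsto e_z$ in a direction $v\in T_zM$. Differentiating the identities $e_z(z)=0$ and $\nabla e_z(z)=0$, we get $b(z)=0$ and $\nabla b(z)=v$. Hence $D(z)=T_zM$, so $k=n+1$, and $z\mapsto\R e_z$ is an immersion into a quadric of dimension $n$. Conversely, if $k=n+1$, then $\dim D(z)<k$ for all $z$.
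\end{proof}

Let $p$ be regular. Choose an orthonormal basis $a_1,\dots,a_k$ of $V_p$, and choose $a_0\perp V_p$ with $a_0(p)>0$ and $q(a_0,a_0)=\eps\in\{0,1,-1\}$. (From now on the notation $a_u$ is no longer used.) Near $p$ put
\[
x_j=\frac{a_j}{a_0},\qquad w=\Big(a_0^2+\eps\sum_{j=1}^ka_j^2\Big)^{1/2},\qquad \hat g=w^{-2}g .
\]
Division by $a_0$ identifies $(V,q)$ with the space of affine functions of $x$ that defines the standard weights.

\begin{lem}\label{lem:split}
Near $p$ there are coordinates $(x,y)$ in which $\hat g=g_\eps(x)+g'(y)$ is a Riemannian product, and $\fs$ is the algebra of all Killing fields of the first factor. If $\eps=0$, then $x$ and $\hat g$ are defined on all of $M$, and the conclusion holds near every point.
\end{lem}

\begin{proof}
By \eqref{eq:action}, each of the fields $K=K_{a_i,a_j}$, $0\leq i<j\leq k$, satisfies
\[
w\,(K\cdot w)=a_0\,(K\cdot a_0)+\eps\sum_{l=1}^ka_l\,(K\cdot a_l)=0 .
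\]
So $\fs$ consists of Killing fields of $\hat g$. Since $K_{a_0,a_j}=a_0^2\nabla x_j$, formula \eqref{eq:gram} gives
\begin{equation}\label{eq:inverse}
\hat g(dx_j,dx_l)=(1+\eps|x|^2)(\delta_{jl}+\eps x_jx_l),
\end{equation}
which is the inverse matrix of $g_\eps$. In particular the $\nabla x_j$ form a basis of $D$.

The distribution $D$ is spanned by a Lie algebra, so it is integrable. Let $y$ be $n-k$ independent first integrals of $D$. Their gradients are orthogonal to $D$, so $(x,y)$ is a chart and
\[
\hat g=g_\eps(x)+\sum g'_{\alpha\beta}(x,y)\,dy_\alpha dy_\beta .
\]
For $K\in\fs$ we have $K(y_\alpha)=0$, and $K(x_j)=a_0^{-2}\big(a_0(K\cdot a_j)-a_j(K\cdot a_0)\big)$ depends only on $x$. Therefore $\Lie_K\hat g=0$ means that $K$ is a Killing field of $g_\eps$ and that $K(g'_{\alpha\beta})=0$. So $g'$ is independent of $x$. As $\dim\fs=k(k+1)/2$, we obtain all Killing fields of $g_\eps$.

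If $\eps=0$, then $a_0\in\ker q$, and every point is regular by Lemma \ref{lem:regular}(b). So $a_0$ lies in no $V_z$, which means that it has no zeros. The argument above then applies near any point.
\end{proof}

\begin{lem}\label{lem:simple}
If $\psi$ is an LCW on $M$ and $X_\psi\in\fs$, then $\psi$ is a weight of $(V,q)$. For any $p\in M$ one can write $X_\psi=K_{a,b}$ with $a\in V$, $b\in V_p$ and $q(b,b)=1$.
\end{lem}

\begin{proof}
Let $\omega\in\Lambda^2V$ correspond to $X_\psi$. We first show that $\omega$ is decomposable. Given $z\in M$, write $\omega=a\wedge b+\eta$ with $a(z)=1$, $b\in V_z$ and $\eta\in\Lambda^2V_z$. Let $d_z\colon\Lambda^*V_z\to\Lambda^*T_z^*M$ be induced by taking differentials at $z$. At $z$ we have
\[
X_\psi^\flat=db\neq0,\qquad dX_\psi^\flat=2(da\wedge db+d_z\eta).
\]
So \eqref{eq:twist} gives $d_z(b\wedge\eta)=0$.

If $k\leq n$, take $z$ regular. Then $d_z$ is injective, so $b\wedge\eta=0$. Hence $b$ divides $\eta$, and $\omega$ is decomposable.

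If $k=n+1$, Lemma \ref{lem:regular}(b) gives $e_z\wedge b\wedge\eta=0$ for every $z$. Put $\Omega=\omega\wedge\omega$, and let $\iota_e$ be contraction with $q(e,\cdot)$. Then $\iota_{e_z}\Omega=2b\wedge\eta$. By Lemma \ref{lem:regular}(c), the quadratic map $Q(e)=e\wedge\iota_e\Omega$ vanishes on an open piece of the null cone. Hence $Q(e)=q(e,e)\Omega'$ for some $\Omega'\in\Lambda^4V$. Since $e\wedge Q(e)=0$ for all $e$ and $\dim V\geq5$, we get $\Omega'=0$. The trace of $Q$ with respect to $q$ is $4\Omega$. So $\omega\wedge\omega=0$, and $\omega$ is again decomposable.

The plane of $\omega$ contains a nonzero $b\in V_p$. Since $X_\psi(p)\neq0$, we have $q(b,b)=|\nabla b(p)|^2>0$. Normalize $q(b,b)=1$, and complete $b$ to an orthogonal basis $a,b$ of the plane with $q(a,a)=\delta\in\{0,\pm1\}$. Then $K_{a,b}=\alpha X_\psi$ for a constant $\alpha\neq0$. It follows that $a^2+\delta b^2=|K_{a,b}|^2>0$, and that $d\psi$ is $\alpha$ times the form in \eqref{eq:dpsi}. So $\psi$ is a weight of $(V,q)$. When $\delta=1$, the required branch of the argument is $\psi/\alpha$ plus a constant. Replacing $a$ by $a/\alpha$ gives the last statement.
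\end{proof}

\section{On pairs of LCWs}\label{sec:two}

Each LCW $\varphi$ on $M$ now has its ideal $\fs_\varphi\subset\fc$. The next result is the step that removes the assumption of orthogonality.

\begin{prop}\label{prop:dichotomy}
Let $\varphi$ and $\psi$ be LCWs on $M$. Either $X_\psi\in\fs_\varphi$, or $X_\psi$ is everywhere orthogonal to all fields of $\fs_\varphi$.
\end{prop}

\begin{proof}
We use the notation of Section \ref{sec:one} with $t=\varphi$. Put $Y=X_\psi$, and assume that $Y\notin\fs$. Then $k\leq n$, because $k=n+1$ gives $\fs=\fc$ by a dimension count. By a \emph{chart} we mean a product neighbourhood $N\times N'$ as in Lemma \ref{lem:split}, with connected factors. If $k=n$, then $N'$ is a point.

We claim that in a chart every $Z\in\fc$ satisfies
\begin{equation}\label{eq:claim}
Z=Z_1(x)+Z_2(y),\qquad \Lie_Z\hat g=2\lambda\hat g\quad\text{with $\lambda$ constant},
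\end{equation}
where $Z_1$ and $Z_2$ are fields on $N$ and $N'$. Indeed, since $\fs$ is an ideal, $Z$ preserves $D$. Being conformal, it preserves $D^\perp$ as well, and this gives the splitting. The equation $\Lie_{Z_1}g_\eps=2\lambda g_\eps$ shows that $\lambda$ depends only on $x$. On the other hand $0=\Lie_{[K,Z]}\hat g=2K(\lambda)\hat g$ for all $K\in\fs$. So $\lambda$ is constant.

Apply this to $Y=Y_1+Y_2$, and let $\lambda$ denote its constant. Let $\theta=\theta_1+\theta_2$ be the $1$-form dual to $Y$ with respect to $\hat g$. The two mixed components of $\theta\wedge d\theta=0$ are $\theta_2\wedge d\theta_1=0$ and $\theta_1\wedge d\theta_2=0$. Each is the product of a form on $N$ and a form on $N'$. So in each chart
\begin{equation}\label{eq:mixed}
Y_2\not\equiv0\ \Longrightarrow\ d\theta_1=0,\qquad\qquad Y_1\not\equiv0\ \Longrightarrow\ d\theta_2=0 .
\end{equation}
Also, there is no chart in which both $Y_2\equiv0$ and $\lambda=0$. In such a chart $Y$ would agree with an element of $\fs$, and then $Y\in\fs$.

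\medskip
\noindent\emph{Case 1: $\eps\neq0$.} Here $k\geq2$. A homothetic field on a space of nonzero constant curvature is Killing, so $\lambda=0$. Thus $Y_2\not\equiv0$ and $d\theta_1=0$. A closed Killing field is parallel, and $N$ has no nonzero parallel fields. So $Y_1=0$. This shows that $Y\perp D$ at all regular points, and by density everywhere.

\medskip
\noindent\emph{Case 2: $\eps=0$.} Now $x$ and $\hat g$ are global, the charts cover $M$, and $\lambda$ is a single constant. In each chart $Y_1$ is a homothetic field of $\R^k$, so the functions $Y(x_j)$ are affine in $x$. Their coefficients are locally constant, hence constant on $M$. If they all vanish, then $Y\perp D$ and we are done. Otherwise $Y_1\not\equiv0$ in every chart, and we shall reach a contradiction.

We first show that $d\theta=0$. By \eqref{eq:mixed} this holds in any chart where $Y_2\not\equiv0$. In a chart where $Y_2\equiv0$ we have $\lambda\neq0$, which forces $k=n$. Then $Y=\lambda x+Bx+\gamma$ with $B$ skew-symmetric. The form $d\theta$ has constant coefficients, while the values of $\theta$ fill an open subset of $\R^n$. So $\theta\wedge d\theta=0$ and $n\geq3$ give $d\theta=0$ here too.

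Thus $\hat\nabla Y=\lambda\,\mathrm{Id}$ on $M$. Moreover $\theta=db$ for a function $b$ on $M$. If $\lambda\neq0$, take $b=|Y|^2_{\hat g}/(2\lambda)$. If $\lambda=0$, then $|Y|_{\hat g}$ is constant and we take $b=|Y|_{\hat g}^2\,\psi$. We have $\hat\nabla^2b=\lambda\hat g$ and $\hat\nabla^2x_1=0$. By \eqref{eq:LK}, the field
\[
Z=b\,\hat\nabla x_1-x_1Y
\]
satisfies $\Lie_Z\hat g=-2\lambda x_1\hat g$, so $Z\in\fc$. Its component along $N'$ is $-x_1Y_2$. Applying \eqref{eq:claim} to $Z$ gives $\lambda=0$ and $Y_2\equiv0$, which was excluded above.
\end{proof}

\begin{prop}\label{prop:blocks}
Let $\varphi$ and $\psi$ be LCWs on $M$. Either $\fs_\varphi=\fs_\psi$, or the fields of $\fs_\varphi$ commute with those of $\fs_\psi$ and are everywhere orthogonal to them.
\end{prop}

\begin{proof}
Suppose first that $X_\psi\in\fs_\varphi$, and let $(V,q)$ be the pair attached to $\varphi$. Fix $p\in M$. Adding a constant, assume that $\psi(p)=0$. Write $X_\psi=K_{a,b}$ with $b(p)=0$ and $q(b,b)=1$, as in Lemma \ref{lem:simple}. Near $p$ the set $\{b=0\}$ is a connected hypersurface $\Sigma$. For each $e\in V$ the field $K_{e,b}$ equals $e\nabla b$ on $\Sigma$, so it is normal to $\Sigma$. Taking $e=a$ shows that $\Sigma$ is an open subset of $\{\psi=0\}$. By \eqref{eq:sigma}, the field $K_{e,b}+\sigma_\psi K_{e,b}$ vanishes on $\Sigma$, so it is zero by Lemma \ref{lem:unique}. Thus all the $K_{e,b}$ lie in $\fm_\psi$. They generate $\fs_\varphi$, so $\fs_\varphi\subset\fs_\psi$. In particular $X_\varphi\in\fs_\psi$, and by symmetry $\fs_\varphi=\fs_\psi$.

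Otherwise, by Proposition \ref{prop:dichotomy}, $X_\psi$ lies in the space $\mathfrak a$ of those $Z\in\fc$ that are everywhere orthogonal to $\fs_\varphi$. Differentiating $g(Z,K)=0$ along $Y\in\fc$, for $Z\in\mathfrak a$ and $K\in\fs_\varphi$, shows that $\mathfrak a$ is an ideal. Now let $V$, $C$, $S$ be attached to $\psi$. Then $K_{C,S}=X_\psi\in\mathfrak a$, and \eqref{eq:generate} gives $K_{C,a}\in\mathfrak a$ for all $a\in V$. On the dense set where $C\neq0$, these fields span the distribution $D$ of $\psi$. Hence $\fs_\psi\subset\mathfrak a$. Finally, $[\fs_\varphi,\fs_\psi]\subset\fs_\varphi\cap\fs_\psi=0$.
\end{proof}

\section{Classification of LCWs}\label{sec:class}

By Proposition \ref{prop:blocks}, LCWs with different ideals have orthogonal nonzero gradients. So there are only $r=r(M)\leq n$ such ideals $\fs_1,\dots,\fs_r$. For each of them choose an LCW that defines it, and transfer the corresponding pair to the original metric $g$. This gives pairs $(V_i,q_i)$. The objects of Section \ref{sec:one} attached to them are denoted by $k_i$, $D_i$, $\eps_i$, $x^i$, $w_i$.

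\begin{lem}\label{lem:normal}
Let $p$ be a nonflat point and $r\geq1$. There are coordinates $(y,x^1,\dots,x^r)$ centred at $p$ in which $w_1^{-2}g$ has the form \eqref{eq:normal}, with $f_i=w_i/w_1$. Every field of every $\fs_i$ is a Killing field of every $w_j^{-2}g$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:regular}, $p$ is regular for each family. Near $p$ the $D_i$ are mutually orthogonal, and $D_i$ is spanned by the gradients of the components of $x^i$. The sum $\bigoplus D_i$ is spanned by a Lie algebra, so it is integrable. Let $y$ be a full set of independent first integrals vanishing at $p$. Then $(y,x^1,\dots,x^r)$ is a chart, and by \eqref{eq:inverse}
\[
g=\sum G_{\alpha\beta}\,dy_\alpha dy_\beta+\sum_jw_j^2\,g_{\eps_j}(x^j).
\]
A field $K\in\fs_i$ annihilates $y$ and all $x^j$ with $j\neq i$, and it acts on $x^i$ as a Killing field of $g_{\eps_i}$. So $\Lie_Kg=2\lambda_Kg$ gives $K(w_j)=\lambda_Kw_j$ for all $j$, and $K(G_{\alpha\beta})=2\lambda_KG_{\alpha\beta}$. This proves the last statement. It also shows that $w_j/w_1$ and $G_{\alpha\beta}/w_1^2$ depend only on $y$.
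\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
If $\psi$ is an LCW, then $X_\psi\in\fs_\psi=\fs_i$ for some $i$. So i) follows from Lemmas \ref{lem:simple} and \ref{lem:algebra}. If $q_i$ is nondegenerate, \eqref{eq:action} identifies the ideal $\fs_i$ with $\mathfrak{so}(k_i+1)$ or $\mathfrak{so}(k_i,1)$. Otherwise $\fs_i$ is the isometry algebra of $\R^{k_i}$ by Lemma \ref{lem:split}. This proves ii), and iii) is Proposition \ref{prop:blocks}.

For iv), take a nonflat point. Lemma \ref{lem:normal} gives $\sum k_i\leq n$. If some $k_i\geq n-1$, then by Lemma \ref{lem:split} the metric would be conformal near that point to a space form or to the product of a space form and a line. If $r=n$, the metric \eqref{eq:normal} would have constant coefficients. All of these metrics are conformally flat, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
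Among the connected open neighbourhoods $U$ of $p$ with $\dim\fc(U)$ maximal, choose one with $r(U)$ maximal. Lemma \ref{lem:normal}, applied to $U$, gives i); if $r(U)=0$, any chart $y$ will do.

Let $\psi$ be an LCW on a connected neighbourhood $U'\subset U$ of $p$. Restriction from $\fc(U)$ to $\fc(U')$ is injective, so by maximality it is an isomorphism. Hence, for an LCW defined on $U$, the constructions of Section \ref{sec:refl} on $U'$ give the restrictions of those on $U$. The $r(U)$ families of $U$ thus restrict to distinct families of $U'$, and by maximality $U'$ has no others. So $\psi$ is a weight of some $V_i|_{U'}$. Near $p$ it is therefore a standard weight in $x^i$, which is ii).

The converse was proved in Example \ref{ex:model}. For uniqueness, take any coordinates satisfying i) and ii). The gradients at $p$ of the germs of LCWs are the nonzero vectors tangent to one of the fibres. This determines the tangent spaces of the fibres, and so the $k_i$ and the division of the germs into families. The fields $X_\psi$ of one family span the Killing algebra of the fibre. For $k_i\geq2$, the isomorphism class of this algebra determines $\eps_i$.
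\end{proof}

\section{Examples and consequences}\label{sec:ex}

We will use a standard test. If $n\geq4$ and the Weyl tensor vanishes at a point, then all orthonormal vectors $v_1,\dots,v_4$ at that point satisfy
\begin{equation}\label{eq:test}
\sec(v_1,v_2)+\sec(v_3,v_4)=\sec(v_1,v_3)+\sec(v_2,v_4).
\end{equation}
Indeed, both sides equal the trace of the Schouten tensor on the span of the four vectors.

\begin{proof}[Proof of Theorem \ref{thm:types}]
The inequalities are necessary by Theorem \ref{thm:global}. If $\sum k_i=n$, the $f_i$ are constants. If in addition $\eps_1=\eps_2=0$, then the sum of the first coordinates of $x^1$ and $x^2$ has parallel gradient. It is then an LCW, contrary to Theorem \ref{thm:local} ii).

We turn to sufficiency. The empty list is realized by a generic metric, which has no LCW near any point \cite{LS}. For $r\geq1$ we will choose a metric $g$ of the form \eqref{eq:normal} with the given fibres, and take $p$ to be the origin. Let $D_i$ be the distribution tangent to the $i$th fibre.

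Once $p$ is known to be nonflat, we use primes for the objects of Section \ref{sec:class} that describe all LCWs near $p$. Every nonzero vector of $D_i(p)$ is the gradient of an LCW. So $D_i(p)$ lies in the union of the $D_j'(p)$, and hence in one of them, say $D'_{j(i)}(p)$. The standard weights of the $i$th fibre then belong to the family $j(i)$, and the Killing algebra of that fibre lies in $\fs'_{j(i)}$. It is enough to arrange that
\begin{enumerate}
\item[(a)] $p$ is nonflat;
\item[(b)] every $D_j'(p)$ is tangent to $\{y=0\}$;
\item[(c)] the indices $j(i)$ are distinct.
\end{enumerate}
Indeed, a dimension count then shows that the $\fs_j'$ are exactly the Killing algebras of the given fibres.

\medskip
\noindent\emph{Case 1: $\sum k_i=n$.} Here $r\geq2$, so we may assume that $\eps_1\neq0$ and $2\leq k_1\leq n-2$. The metric is a Riemannian product. Take $v_1,v_2\in D_1$ and $v_3,v_4\perp D_1$. Then \eqref{eq:test} reads $\eps_1f_1^{-2}+\sec(v_3,v_4)=0$, and we choose the constant $f_1$ so that this fails at $p$. This gives (a), and (b) is empty.

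The Killing fields of the fibres span the tangent spaces. They preserve $g$, and by Lemma \ref{lem:normal} they preserve $(w_j')^{-2}g$. So $w_j'$ is constant, and the leaves of $D_j'$ have constant curvature for $g$. Such a leaf is the product of the fibres with $j(i)=j$. A product of two or more factors has constant curvature only if all the factors are flat. This proves (c).

\medskip
\noindent\emph{Case 2: $\sum k_i<n$ and $r\geq2$.} Take $g_B=|dy|^2$ and $f_i=1+i\exp(-1/|y|^2)$ for $i=1,\dots,r$. The function $f_2/f_1-1$ vanishes exactly on $\{y=0\}$, and it does so to infinite order. Each coordinate $x^i_l$ equals $\psi$, $\tan\psi$ or $\tanh\psi$ for an LCW $\psi$, and
\begin{equation}\label{eq:recover}
f_i^{-2}=\frac{|dx_1^i|_g^2}{(1+\eps_i|x^i|^2)(1+\eps_i(x_1^i)^2)} .
\end{equation}
Suppose that $g$ were conformally flat near $p$. In Euclidean coordinates conformal Killing fields are polynomial, so LCWs are real analytic. By \eqref{eq:recover}, $f_2/f_1$ would be analytic too, which is impossible. This proves (a).

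By Theorem \ref{thm:local}, $x^i$ is an analytic function of $x'^{\,j(i)}$. So \eqref{eq:recover} gives
\[
f_i=w'_{j(i)}\,F_i(x'^{\,j(i)})
\]
with $F_i$ positive and analytic. The ratios of the $w_j'$ depend only on $y'$. Hence $f_2/f_1$ is analytic on the leaf $\{y'=0\}$, and so it equals $1$ there near $p$. The leaf therefore lies in $\{y=0\}$, which is (b).

It follows that $\bigoplus D_j'=\bigoplus D_i$ near $p$. If $j(i)=j(l)$, then $f_i/f_l$ is a function of $x'^{\,j(i)}$, so its gradient lies in this distribution. It is also a function of $y$, so it is constant. This forces $i=l$, and (c) holds.

\medskip
\noindent\emph{Case 3: $r=1$.} Write $k=k_1$, $\eps=\eps_1$, $m=n-k\geq2$ and $s=|y|$. Let $F_0$ solve $F_0''=\eps F_0$ with $F_0(0)=0$ and $F_0'(0)=1$. Take $f_1=1$ and
\[
g_B=ds^2+F(s)^2g_{\mathbb S^{m-1}},\qquad F(s)=F_0(s)+\exp(-1/s).
\]
This metric is smooth near $y=0$, and at $y=0$ it agrees to infinite order with a metric of constant curvature $-\eps$. A product of space forms of curvatures $\eps$ and $-\eps$ is conformally flat. So the Weyl tensor of $g$, or the Cotton tensor if $n=3$, vanishes on $\{y=0\}$.

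We check that this tensor is nonzero for small $s>0$. The planes of the base that contain $\partial_s$ have curvature $\kappa_1=-F''/F$, and $\kappa_1+\eps\sim-s^{-5}\exp(-1/s)$ as $s\to0$.
\begin{itemize}
\item If $k\geq2$, take $v_1,v_2\in D_1$, $v_3=\partial_s$, and $v_4$ tangent to $\mathbb S^{m-1}$. Then \eqref{eq:test} would give $\eps+\kappa_1=0$, which is false.
\item If $k=1$ and $n\geq4$, then $\eps=0$. The planes tangent to $\mathbb S^{m-1}$ have curvature $\kappa_2=(1-F'^2)/F^2\sim-2s^{-4}\exp(-1/s)$. Take $v_1\in D_1$, $v_3=\partial_s$, and $v_2,v_4$ tangent to $\mathbb S^{m-1}$. Then \eqref{eq:test} would give $\kappa_1=\kappa_2$, which is false.
\item If $n=3$, the Cotton tensor of the product of a line and a surface vanishes only at critical points of the Gauss curvature. Here $\kappa_1'\sim-s^{-7}\exp(-1/s)\neq0$.
\end{itemize}
So near $p$ the zero set of the tensor is exactly $\{y=0\}$. This gives (a). It also gives (b), because conformal Killing fields preserve that set. Condition (c) is empty.
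\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:count}]
The class of $\psi$ is determined by the line $\R X_\psi$, and it determines that line. By Theorem \ref{thm:local} and the injectivity of $\Lambda^2V_i\to\fs_i$, the classes in the $i$th family correspond to the $2$-planes of $V_i$ whose elements do not all vanish at $p$. These planes form an open set of dimension $2(k_i-1)\leq2n-6$. In Euclidean space $k=n+1$, and the same count gives $2n$. There are finitely many classes exactly when all $k_i=1$. In that case there are $r\leq n-1$ of them, and they lie in different families, so they are orthogonal. By Theorem \ref{thm:types}, both a single fibre of dimension $n-2$ and a list of $n-1$ lines occur as types.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:n}]
In a product of space forms, the standard weights with $(a,b)=(1,x_l^i)$ are $n$ LCWs with independent gradients. For the converse we may assume that $p$ is nonflat. By Theorem \ref{thm:local}, the gradients of LCWs at $p$ span a space of dimension $\sum k_i$. If this equals $n$, there are no $y$ variables, and the $f_i$ in \eqref{eq:normal} are constants.
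\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:four}]
Two such germs belong to the same family, and that family has $k\geq2$. Since $k\leq n-2=2$, Lemma \ref{lem:split} gives the product. Conversely, on the factor of constant curvature take the standard weights with $(a,b)=(1,x_1)$ and $(a,b)=(1,(x_1+x_2)/\sqrt2)$.

For the last statement, use Theorem \ref{thm:types} to choose a metric whose only fibre at $p$ is $\mathbb S^2$. All the fields $X_\psi$ then lie in a copy of $\mathfrak{so}(3)$. By \cite[Theorem 1.3]{AFGS}, two orthogonal LCWs can be taken as coordinates $z_1,z_2$ whose fields are $\partial_{z_1}$ and $\partial_{z_2}$. These fields commute, but $\mathfrak{so}(3)$ has no two dimensional abelian subalgebra.
\end{proof}

\end{document}
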